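\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\entropy}{\mathcal E}

\title[The spherical entropy inequality]{A short proof of the spherical
Hellinger-Kantorovich entropy-entropy production inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kondratyev and Vorotnikov showed that, on uniformly integrable sets of
probability densities, a general relative entropy is controlled by its
production along the spherical Hellinger-Kantorovich gradient flow. We derive
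their theorem from one pointwise estimate and one application of the Poincar\'e
inequality. The constant is explicit and depends on the density only through its
overlap with the equilibrium. The same computation gives the conic inequality on
which the original proof relied, as well as a generalized log-Sobolev inequality
for bounded densities.
\end{abstract}

\maketitle

\noindent\textbf{MSC [2020] 26D10, 35Q84, 49Q22}

\section{Introduction}

In unbalanced optimal transport \cite{CPSV18,KMV16,LMS18}, mass can be created
and destroyed as well as moved. The resulting Hellinger-Kantorovich distance
makes the finite measures a metric cone, whose base is the set of probability
measures with the spherical Hellinger-Kantorovich distance \cite{LM19}. This
note concerns the functional inequality behind the exponential convergence of
gradient flows on that base.

We adopt the hypotheses of Kondratyev and Vorotnikov \cite{KV19}. The set
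$\Omega$ is a bounded connected open subset of $\R^d$ with Lipschitz boundary,
or the flat torus $\mathbb T^d$. The data are
$E\in C(\overline\Omega\times[0,\infty))$,
$f\in C^1(\overline\Omega\times(0,\infty))$ and a probability density
$m\in C(\overline\Omega)$, subject to
\begin{gather}
m>0 \text{ on } \overline\Omega,\qquad E\ge0,\qquad
E(x,m(x))=0\quad(x\in\Omega),
\label{eq:h1}\\
E_u=-f \text{ on } \Omega\times(0,\infty),\qquad
f_u<0 \text{ on } \overline\Omega\times(0,\infty).
\label{eq:h2}
\end{gather}
The formal spherical gradient flow of the \emph{relative entropy}
\[
\entropy(u)=\int_\Omega E(x,u(x))\,dx
\]
is the equation
\begin{equation}\label{eq:flow}
\partial_t u=-\Div(u\nabla f)+u(f-\bar f),\qquad \bar f=\int_\Omega uf\,dx,
\end{equation}
with no-flux or periodic boundary conditions. Here $f$ is evaluated at
$(x,u(x))$, and $\nabla f$ is the gradient of this composite function. Put
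\begin{equation}\label{eq:RI}
R_a(u)=\int_\Omega u(f-a)^2\,dx\quad(a\in\R),\qquad
I(u)=\int_\Omega u|\nabla f|^2\,dx,
\end{equation}
both integrands being zero where $u$ vanishes. The entropy-entropy production
inequalities for the Wasserstein, spherical and conic flows are, respectively,
\begin{align}
\entropy(u)&\lesssim I(u), \label{eq:W}\\
\entropy(u)&\lesssim R_{\bar f}(u)+I(u), \label{eq:S}\\
\entropy(u)&\lesssim R_0(u)+I(u). \label{eq:C}
\end{align}
The first two concern probability densities, and the third allows any mass.

Inequality \eqref{eq:W} is classical for strictly displacement convex entropies
\cite{CJMTU01}. Inequality \eqref{eq:C} was obtained without geodesic convexity
in \cite{KV17}, by a contradiction argument based on the coarea formula and the
relative isoperimetric inequality. A direct isoperimetric proof for $f$
depending only on $u/m$ is given in \cite{KV20}. Inequality \eqref{eq:S}, for
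uniformly integrable sets of densities, is the main theorem of \cite{KV19}. It
is deduced there from \eqref{eq:C} and the bound $R_a+I\gtrsim a^2$. The latter
takes ten auxiliary lemmas, which use the same geometric tools and distinguish
four ranges of $a$.

We know of no other proof of \eqref{eq:S} in this generality. Lu, Slep\v cev and
Wang \cite{LSW23} bound the Boltzmann entropy by $R_{\bar f}$ when $u/m$ is
bounded below. Mielke and Zhu \cite{MZ25} treat power-type entropies in the
ranges where one of the two terms in \eqref{eq:S} suffices on its own. Liu and
Wang \cite{LW26} derive an analogue of \eqref{eq:W} with nonlinear mobility from
the Poincar\'e inequality and the mass constraint, when $u/m$ is bounded above
and below. For geodesic convexity on the sphere, which plays no role here, see
\cite{L26}.

In Section~\ref{s:ineq} we prove the theorem of \cite{KV19} in full, using
neither \eqref{eq:C} nor the bound $R_a+I\gtrsim a^2$. Apart from calculus, the
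only input is the Poincar\'e inequality on $\Omega$. Section~\ref{s:app}
collects some consequences of the argument and is not needed for the proof.

\begin{remark}
The individual devices are familiar. The idea of using the gradient term only
where $u$ is bounded below comes from \cite{KV17,KV19}; we implement it by
truncating $f$ rather than by measuring its level sets. The quantity
$\int_\Omega\min(u,m)\,dx$ already governs the decay rate of the conic flow in
\cite{KV17}. Testing $m-u$ against the weight $m+u$ is the usual way of working
with the Le~Cam distance \cite{LC86}. Controlling a mean value through a
density-weighted integral is standard in compressible fluid dynamics, cf.\ the
generalized Poincar\'e inequalities in \cite{FN09}. Our contribution is to
combine these devices through the pointwise estimate \eqref{eq:point} below.
\end{remark}

\section{Spherical inequality}\label{s:ineq}

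A \emph{smooth density} is a nonnegative $u\in C^1(\overline\Omega)$ with
$\int_\Omega u\,dx=1$. A set $U$ of densities is \emph{uniformly integrable} if
$\sup_{u\in U}\int_B u\,dx\to0$ as $|B|\to0$. We prove the following statement,
which is \cite[Theorem~2.1]{KV19}.

\begin{theorem}\label{th:main}
Let \eqref{eq:h1}--\eqref{eq:h2} hold. For every uniformly integrable set $U$ of
smooth densities there is a constant $C$ such that
\begin{equation}\label{eq:main}
\int_\Omega E(x,u)\,dx\le
C\left[\int_\Omega u(f-a)^2\,dx+\int_\Omega u|\nabla f|^2\,dx\right]
\qquad(u\in U,\ a\in\R).
\end{equation}
\end{theorem}

There are two obstacles: the weight $u$ may degenerate, and $a$ is arbitrary. To
remove the first, we cut $f$ off from above at a small positive level. The
truncated function is constant where $u\le m/2$, so its gradient is controlled
by $I(u)$. To remove the second, we estimate $E$ up to a constant multiple of
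$m-u$, which has integral zero.

Three constants will appear. The Poincar\'e inequality
\cite[\S1.1.11]{Maz85} bounds the $L^2(\Omega)$ distance from $g\in H^1(\Omega)$
to the constants by a multiple of $\|\nabla g\|_{L^2(\Omega)}$. As $m$ lies
between two positive numbers, there is therefore $P<\infty$ with
\begin{equation}\label{eq:P}
\int_\Omega m\,(g-\langle g\rangle)^2\,dx\le P\int_\Omega m|\nabla g|^2\,dx,
\qquad \langle g\rangle:=\int_\Omega mg\,dx,
\end{equation}
for all $g\in H^1(\Omega)$. The other two constants are
\[
\delta=\frac12\min_{\substack{x\in\overline\Omega\\ |s-m(x)|\le m(x)/2}}
m(x)\,|f_u(x,s)|,
\qquad
A=\max\left(1,\ \max_{x\in\overline\Omega}\frac{E(x,0)}{\delta\,m(x)}\right).
\]
By compactness, $\delta>0$ and $A<\infty$. The theorem will follow from a
quantitative estimate in terms of the \emph{overlap}
\[
\theta(u)=\int_\Omega\min(u,m)\,dx>0.
\]

\begin{lemma}\label{lem:quant}
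Every smooth density $u$ and every $a\in\R$ satisfy
\begin{equation}\label{eq:quant}
\entropy(u)\le\frac A\delta\left(1+\frac2{\theta(u)}\right)
\bigl(R_a(u)+2P\,I(u)\bigr).
\end{equation}
\end{lemma}

We begin with the pointwise estimate. Define the truncation
\[
h(x,s)=\min(f(x,s),\delta)\quad(s>0),\qquad h(x,0)=\delta.
\]

\begin{lemma}\label{lem:point}
Let $x\in\Omega$ and $s\ge0$, and write $m=m(x)$, $h=h(x,s)$. Then $h=\delta$ if
$s\le m/2$, and for every $b\in\R$
\begin{equation}\label{eq:point}
E(x,s)\le\frac A\delta\,(m+s)(h-b)^2+2Ab\,(m-s).
\end{equation}
\end{lemma}

\begin{proof}
The function $E(x,\cdot)$ is convex and attains its minimum $0$ at $m$. Hence
$f(x,m)=0$, and $h$ has the sign of $m-s$. The mean value theorem gives
$|f(x,s)|\ge2\delta|m-s|/m$ for $|m-s|\le m/2$. By monotonicity,
$|f(x,s)|\ge\delta$ for all $s>0$ with $|m-s|\ge m/2$. This proves the first
claim and shows that $|h|\ge\delta|m-s|/(m+s)$, whence
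\begin{equation}\label{eq:lower}
\delta\,\frac{(m-s)^2}{m+s}\le h\,(m-s).
\end{equation}
Convexity also yields
\begin{equation}\label{eq:upper}
E(x,s)\le A\,h\,(m-s).
\end{equation}
Indeed, if $h<\delta$, then $h=f(x,s)$, and the tangent at $s$ gives
$E(x,s)\le h\,(m-s)$. If $h=\delta$, then $s<m$, and the chord over $[0,m]$
gives $E(x,s)\le E(x,0)(m-s)/m\le A\delta\,(m-s)$.

By Young's inequality and \eqref{eq:lower},
\[
2(h-b)(m-s)\le\frac{m+s}{\delta}(h-b)^2+\delta\,\frac{(m-s)^2}{m+s}
\le\frac{m+s}{\delta}(h-b)^2+h\,(m-s).
\]
Thus $h\,(m-s)\le\delta^{-1}(m+s)(h-b)^2+2b\,(m-s)$. Inserting this into
\eqref{eq:upper} gives \eqref{eq:point}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quant}]
Let $w(x)=h(x,u(x))$. Since $u$ and $m$ have the same mass, integration of
\eqref{eq:point} gives
\begin{equation}\label{eq:int}
\entropy(u)\le\frac A\delta\int_\Omega(m+u)(w-b)^2\,dx\qquad(b\in\R).
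\end{equation}
Choose $b=\min(a,\delta)$. The map $t\mapsto\min(t,\delta)$ is $1$-Lipschitz, so
\begin{equation}\label{eq:react}
\int_\Omega u\,(w-b)^2\,dx\le R_a(u).
\end{equation}

Put $\sigma=\frac12\min m$. The first claim of Lemma~\ref{lem:point} shows that
$w=\min\bigl(f(\cdot,\max(u,\sigma)),\delta\bigr)$, so $w\in H^1(\Omega)$. We
have $\nabla w=0$ a.e.\ on $[w=\delta]$, while on $[w<\delta]$ we have
$\nabla w=\nabla f$ and $m<2u$. Hence, by \eqref{eq:P},
\begin{equation}\label{eq:diff}
\int_\Omega m\,(w-\langle w\rangle)^2\,dx
\le P\int_\Omega m|\nabla w|^2\,dx\le2P\,I(u).
\end{equation}

Now integrate $(\langle w\rangle-b)^2\le2(w-b)^2+2(w-\langle w\rangle)^2$
against $\min(u,m)$. By \eqref{eq:react} and \eqref{eq:diff},
\begin{equation}\label{eq:mean}
\theta(u)\,(\langle w\rangle-b)^2\le2\bigl(R_a(u)+2P\,I(u)\bigr).
\end{equation}
Finally,
\[
\int_\Omega(m+u)(w-b)^2\,dx
=\int_\Omega u\,(w-b)^2\,dx+\int_\Omega m\,(w-\langle w\rangle)^2\,dx
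+(\langle w\rangle-b)^2.
\]
The three terms on the right are bounded in \eqref{eq:react}--\eqref{eq:mean},
and \eqref{eq:quant} follows from \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\eta>0$ such that $\int_B u\,dx\le1/2$ whenever $u\in U$ and
$|B|\le\eta$. Given $u\in U$, let $B=[u>m]$. If $|B|\le\eta$, then
$\theta(u)\ge\int_{\Omega\setminus B}u\,dx\ge1/2$. Otherwise
$\theta(u)\ge\int_B m\,dx\ge\eta\min m$. Thus $\inf_U\theta>0$, and
\eqref{eq:quant} implies \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:theta}
Uniform integrability was used only to secure $\inf_U\theta>0$. By dominated
convergence, the latter condition says exactly that no sequence in $U$ tends to
$0$ in measure. It is strictly weaker than uniform integrability: for instance,
it holds for the set of all smooth densities $u\ge m/2$.
\end{remark}

\section{Applications}\label{s:app}

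\subsection{Spherical gradient flows}

A positive classical solution $u_t$ of \eqref{eq:flow} satisfies
$\frac d{dt}\entropy(u_t)=-R_{\bar f}(u_t)-I(u_t)$. If
$\theta(u_t)\ge\theta_0>0$ for all $t$, then Lemma~\ref{lem:quant} and the bound
$\theta\le1$ give
\[
\entropy(u_t)\le e^{-\gamma t}\entropy(u_0),\qquad
\gamma=\frac{\delta\,\theta_0}{3A\max(1,2P)}.
\]

The weak solutions of \cite{KV19} are described in terms of
$\Phi(x,s)=-\int_0^s\xi f_u(x,\xi)\,d\xi$. Suppose that $\Phi$ is finite and
belongs to $C^1(\overline\Omega\times(0,\infty))$, as it does in
\cite[Section~3.1]{KV19}. For a bounded probability density $u$ with
$\Phi(\cdot,u)\in H^1(\Omega)$, one defines $\nabla f$ on $[u>0]$ by
\begin{equation}\label{eq:weak}
u\nabla f=-\nabla[\Phi(\cdot,u)]+\Phi_x+uf_x,
\end{equation}
and then $I(u)$ by \eqref{eq:RI}. In \cite[Theorem~3.8]{KV19}, inequality
\eqref{eq:S} is carried over to such densities by approximation. Our proof
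applies to them directly.

\begin{corollary}
Inequality \eqref{eq:quant} holds for every bounded probability density $u$ with
$\Phi(\cdot,u)\in H^1(\Omega)$.
\end{corollary}

\begin{proof}
Smoothness of $u$ entered the proof of Lemma~\ref{lem:quant} only through the
facts that $w\in H^1(\Omega)$ and $\nabla w=\nabla f$ on $[w<\delta]$. Let
$v=\max(u,\sigma)$. As $\Phi$ increases in its second argument,
$\Phi(\cdot,v)=\max(\Phi(\cdot,u),\Phi(\cdot,\sigma))\in H^1(\Omega)$. The values
of $v$ lie in a compact subset of $(0,\infty)$, on which $\Phi_u=-sf_u$ is
uniformly positive. Inverting $\Phi$ in the second argument and using the chain
rule, we find that $v\in H^1(\Omega)$. Moreover, the gradient of $f(\cdot,v)$ is
given by \eqref{eq:weak} a.e.\ on the set $[u>\sigma]$, which contains
$[w<\delta]$. Both facts now follow from $w=\min(f(\cdot,v),\delta)$.
\end{proof}

\subsection{Generalized log-Sobolev inequalities}

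In \cite[Corollary~3.11]{KV19}, inequality \eqref{eq:W} is obtained for uniformly
integrable densities that satisfy a uniform weighted Poincar\'e inequality. A
different choice of $b$ gives it for bounded densities, which may vanish on
large sets.

\begin{corollary}
If a smooth density satisfies $u\le Mm$ with a constant $M$, then
\[
\entropy(u)\le\frac{2AP(1+M)}{\delta}\int_\Omega u|\nabla f|^2\,dx.
\]
\end{corollary}

\begin{proof}
Take $b=\langle w\rangle$ in \eqref{eq:int} and apply \eqref{eq:diff}.
\end{proof}

\subsection{Conic inequality}

In this subsection $m$ has an arbitrary mass $\mu>0$, and $\langle g\rangle$ in
\eqref{eq:P} means $\mu^{-1}\int_\Omega mg\,dx$.

\begin{corollary}
Every nonnegative $u\in C^1(\overline\Omega)$, $u\not\equiv0$, satisfies
\[
\entropy(u)\le\frac A\delta\left(1+\frac{2\mu}{\theta(u)}\right)
\bigl(R_0(u)+2P\,I(u)\bigr).
\]
\end{corollary}

\begin{proof}
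Lemma~\ref{lem:point} does not involve the masses. Repeat the proof of
Lemma~\ref{lem:quant} with $a=b=0$. The last term of \eqref{eq:point} is then
absent, so \eqref{eq:int} holds for $b=0$ whatever the masses are. The only
other change is that $(\langle w\rangle-b)^2$ acquires the factor $\mu$ in the
final identity.
\end{proof}

In view of Remark~\ref{rem:theta}, this proves \eqref{eq:C} on every set of such
functions in which no sequence tends to $0$ in measure. That is the form in
which the result of \cite{KV17} is used in \cite{KV19}.

\subsection{Examples}

Let $m\in C^1(\overline\Omega)$ be a positive probability density and
$f=-\log(u/m)$, so that $E=u\log(u/m)-u+m$. Then $\delta=1/3$ and $A=3$, and
\eqref{eq:quant} gives
\[
\int_\Omega u\log\frac um\,dx\le\frac{27}{\theta(u)}
\left[\int_\Omega u\Bigl(\log\frac um+a\Bigr)^2dx
+2P\int_\Omega u\Bigl|\nabla\log\frac um\Bigr|^2dx\right].
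\]
Apart from the overlap, the constants depend on $\Omega$ and $m$ only through
$P$.

The second example shows that Theorem~\ref{th:main} needs some restriction on
$U$. Let $d\ge3$, $0\in\Omega$, $|\Omega|=1$ and $m=1$, and take the
arctangential nonlinearity of \cite[Section~3.4]{KV19},
\[
f=\frac12\log\frac{1+u^2}{2u^2},\qquad E=\int_u^1f(s)\,ds.
\]
Then $u|\nabla f|^2=|\nabla G(\sqrt u)|^2$ on $[u>0]$, where
$G(y)=2\int_0^y(1+z^4)^{-1}\,dz$ is a diffeomorphism of $\R$ onto a bounded
interval $(-L,L)$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and
$\chi=1$ on $B_{1/2}$. For small $\varepsilon>0$ put
\[
u_\varepsilon(x)=\bigl[G^{-1}\bigl(t_\varepsilon\chi(x/\varepsilon)\bigr)\bigr]^2,
\]
choosing $t_\varepsilon\in(0,L)$ so that the mass is $1$. This is possible
because the mass increases continuously from $0$ to $\infty$ as the parameter
runs through $(0,L)$. We have
$I(u_\varepsilon)\le L^2\varepsilon^{d-2}\int|\nabla\chi|^2\,dx$. For
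$a=-\frac12\log2$ the function $s(f(s)-a)^2=\frac s4\log^2(1+s^{-2})$ is
bounded, so $R_a(u_\varepsilon)=O(\varepsilon^d)$. On the other hand,
$\entropy(u_\varepsilon)\ge(1-|B_\varepsilon|)\int_0^1f(s)\,ds$ stays away from
$0$. Hence \eqref{eq:main} fails on the set of all smooth densities, and the
factor involving $\theta(u)$ in \eqref{eq:quant} cannot in general be replaced
by a constant.

\end{document}
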